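# Accelerating the Gauss–Southwell rate: greedy coordinate descent in $\sqrt{nL/\mu_1}$ iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nutini, Schmidt, Laradji, Friedlander and Koepke proved that Gauss–Southwell coordinate descent needs $O((L/\mu_1)\log(1/\varepsilon))$ iterations on smooth problems, where $\mu_1$ is the strong-convexity constant in the 1-norm. We give a deterministic greedy coordinate method that needs $O(\sqrt{nL/\mu_1}\,\log(1/\varepsilon))$ iterations and allows an arbitrary separable convex term. Up to constants, this bound is never worse than the Gauss–Southwell bound or the bound for accelerated random selection, and it can beat both at once by a factor $\sqrt n$. Up to logarithms, we obtain the same bound using only ordinary proximal Gauss–Southwell steps, so the gain carries over to sparse implementations. We also solve the open problem of Nutini et al. on the proximal GS-$q$ rule: it contracts the error by $1-\mu_1/L$ at every step.

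## 1. Setting and results

We minimize
$$F(x)=f(x)+g(x),\qquad g(x)=\sum_{i=1}^n g_i(x_i),$$
starting from $x^0\in\operatorname{dom}F$. Each $g_i:\mathbb R\to\mathbb R\cup\{+\infty\}$ is proper, closed and convex. The function $f:\mathbb R^n\to\mathbb R$ is convex and differentiable, and for all $x,t,i$,
$$f(x+te_i)\le f(x)+t\nabla_if(x)+\tfrac12L_it^2. \tag{1}$$
Put $\|v\|_L=\sum_i\sqrt{L_i}\,|v_i|$. Unless stated otherwise, we assume as in [1] that for all $x,v$,
$$f(x+v)\ge f(x)+\langle\nabla f(x),v\rangle+\frac{\|v\|_L^2}{2\kappa}. \tag{2}$$

If all $L_i=L$, then $\kappa=L/\mu_1$. In general, $\kappa=1/\mu_L$ in the notation of [1]. The Euclidean strong-convexity constant $\mu$ satisfies $\mu/n\le\mu_1\le\mu$.

Write $E(x)=F(x)-F^*$, where $F^*=\min F$. For $\varepsilon\in(0,\frac12]$, an *$\varepsilon$-solution* is a point with $E(x)\le\varepsilon E(x^0)$. Under (2) there is a unique minimizer $x^*$, and its optimality condition gives
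$$\|x-x^*\|_L^2\le2\kappa E(x). \tag{3}$$

For $x\in\operatorname{dom}F$ define
$$\delta_i(x)=-\min_t\Big\{t\nabla_if(x)+\tfrac12L_it^2+g_i(x_i+t)-g_i(x_i)\Big\},\qquad \delta(x)=\max_i\delta_i(x).$$
A **GS-$q$ step** picks a coordinate maximizing $\delta_i(x)$ and adds the minimizing $t$ to it. By (1), it decreases $F$ by at least $\delta(x)$. With unequal $L_i$, this rule is called GSL-$q$ in [1]. For $g=0$ it is the Gauss–Southwell (GS) rule, or its Lipschitz variant.

We count an evaluation of $g_i$, its subdifferential or its proximal map as one scalar operation.

### 1.1 Best previous results

**Greedy methods.** The main theorem of Nutini et al. [1] is the contraction factor $1-1/\kappa$ for $g=0$. For general $g$, they prove the factor $1-\mu/(nL)$ for GS-$q$, and state as an open problem whether $1-\mu_1/L$ holds [1, §8]. Karimireddy, Koloskova, Stich and Jaggi [2] obtain $(1-\mu_1/L)^{\lceil k/2\rceil}$ after $k$ steps for $g=\lambda\|\cdot\|_1$, using a modified update started at the origin. They have a related result for box constraints.

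**Accelerated random selection.** These methods need $O(n\sqrt{L/\mu}\log(1/\varepsilon))$ iterations [3, 4], also for composite problems [5, 6]. For $g=0$, nonuniform sampling improves the leading factor to $\sum_i\sqrt{L_i/\mu}$ [7, 8]. More generally, sampling from a distribution $\pi$ gives the factor $M$ if $f$ is $M^{-2}$-strongly convex in the norm $(\sum_iL_iv_i^2/\pi_i^2)^{1/2}$ [9].

**Accelerated greedy selection.** Lu, Freund and Mirrokni [10] and Locatello et al. [11] combine a greedy coordinate with a second, random coordinate. Their worst-case guarantees are Euclidean and match those of random selection. The fully greedy method in [10] has a guarantee only under an additional technical condition. Song et al. [12] accelerate in the 1-norm, but take a full-vector step in every iteration. Catalyst [13], applied to GS, gives the Euclidean bound up to logarithms.

For equal $L_i$, the best previous bound that I know for a coordinate method is therefore
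$$O\Big(\min\big\{L/\mu_1,\ n\sqrt{L/\mu}\big\}\log(1/\varepsilon)\Big). \tag{4}$$

### 1.2 New results

Our first method has the usual form of an accelerated coordinate method. Its query point is a linear combination of two stored vectors, and each iteration changes at most one coordinate of these vectors, the same coordinate in both. Like GS, it reads the gradient to select that coordinate. The selection takes $O(n)$ scalar operations.

**Theorem 1 (acceleration).** There is a deterministic method of this form with the following guarantees.

**(a)** Under (1) and (2), given $\kappa$, it finds an $\varepsilon$-solution in
$$O\big(\sqrt{n\kappa}\,\log(1/\varepsilon)\big)$$
iterations.

**(b)** Let $\pi$ be a positive probability vector, and put $\|v\|_\pi=\sum_i\sqrt{L_i/\pi_i}\,|v_i|$. In place of (2), assume that for each $x\in\operatorname{dom}F$ some minimizer $x^*$ satisfies
$$\|x-x^*\|_\pi^2\le2M^2E(x). \tag{5}$$
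Given $\pi$, $M$ and $D\ge E(x^0)$, the method reaches $E(x)\le\varepsilon D$ in $O((n+M)\log(1/\varepsilon))$ iterations.

Theorem 3 below shows that $\kappa\ge n$. Together with $\mu_1\ge\mu/n$, this gives
$$\sqrt{nL/\mu_1}\le\min\big\{L/\mu_1,\ n\sqrt{L/\mu}\big\}.$$
Section 6 gives an example where the left side is $n^{3/2}$ and both terms on the right have order $n^2$.

Part (b) similarly sharpens the bounds for nonuniform sampling, because Cauchy–Schwarz gives $\|v\|_\pi^2\le\sum_iL_iv_i^2/\pi_i^2$. For example, $\pi_i\propto\sqrt{L_i}$ allows $M\le\sum_i\sqrt{L_i/\mu}$. The choice $\pi_i\propto L_i$ allows $M=\sqrt{\sum_iL_i/\mu_1}$.

For dense quadratic $f$, an iteration costs $O(n)$, as it does for GS and for random selection. On sparse problems a GS step can be much cheaper than $O(n)$. The next theorem preserves that advantage.

**Theorem 2 (acceleration by ordinary GS-$q$ steps).** Under (1) and (2), given $\kappa$, a deterministic method finds an $\varepsilon$-solution in at most
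$$K=O\big(\sqrt{n\kappa}\,\log^{3/2}(2\kappa)\,\log(\kappa/\varepsilon)\big)$$
steps. It has a single iterate, which moves only by GS-$q$ steps on functions $F+\lambda\|\cdot-y\|_L$. It evaluates $\nabla f$ only at this iterate. The pair $(\lambda,y)$ changes $O(K/n)$ times, and each change costs $O(n)$ scalar operations.

The penalty is separable, so the heap implementations of [1, Appendix A] apply. For example, the running time after initialization is $O(Kd\log n)$ for pairwise objectives on graphs of maximum degree $d$.

**Theorem 3 (the GS-$q$ problem).** Under (1) and (2), we have $\kappa\ge n$, and $E(x)\le\kappa\,\delta(x)$ for every $x\in\operatorname{dom}F$. Hence every GS-$q$ step satisfies
$$E(x^{k+1})\le(1-1/\kappa)\,E(x^k).$$
For equal $L_i$, this factor is $1-\mu_1/L$.

**Normalization.** In all proofs we use the variables $\sqrt{L_i}\,x_i$. Thus $L_i=1$, $\|v\|_L=\|v\|_1$ and $\|v\|_\pi=\sum_i|v_i|/\sqrt{\pi_i}$.

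## 2. Proof of Theorem 3

We apply strong convexity to a random rounding of $x^*-x$.

Let $\xi_1,\dots,\xi_n$ be independent, finitely supported random variables with mean zero. Add them to a point $u$ one coordinate at a time, and apply (1). Each linear term has mean zero by independence, so
$$\mathbb Ef(u+\xi)\le f(u)+\tfrac12\sum_i\mathbb E\xi_i^2. \tag{6}$$
If the $\xi_i$ are uniform signs, then (2) and (6) give $n^2/(2\kappa)\le n/2$. Thus $\kappa\ge n$.

Now fix $x\in\operatorname{dom}F$ and any $\tau>\sqrt{2\delta(x)}$. Put
$$\phi_i(t)=t\nabla_if(x)+g_i(x_i+t)-g_i(x_i).$$
By the definition of $\delta(x)$,
$$\phi_i(t)\ge-\tfrac12(\tau^2+t^2)\quad\text{for all }t. \tag{7}$$
In particular, $\phi_i(\pm\tau)\ge-\tau^2$. Since $\phi_i$ is convex and $\phi_i(0)=0$,
$$\phi_i(t)\ge-\tau|t|\quad\text{for }|t|\ge\tau. \tag{8}$$

Let $v=x^*-x$, $m_i=\max\{\tau,|v_i|\}$ and $m=\sum_im_i$. Using (7) when $|v_i|<\tau$ and (8) otherwise, we get
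$$\phi_i(v_i)-\tfrac12(m_i^2-v_i^2)\ge-\tau m_i. \tag{9}$$

Choose independent $\tilde v_i\in\{-m_i,m_i\}$ with $\mathbb E\tilde v_i=v_i$. Then $\|\tilde v\|_1=m$ always, and $\operatorname{Var}\tilde v_i=m_i^2-v_i^2$. By (2), and by (6) with $u=x^*$,
$$f(x)+\langle\nabla f(x),v\rangle+\frac{m^2}{2\kappa}\le\mathbb Ef(x+\tilde v)\le f(x^*)+\tfrac12\sum_i(m_i^2-v_i^2).$$
Add $g(x^*)-g(x)$ to both ends, rearrange, and apply (9):
$$F(x^*)-F(x)\ge\frac{m^2}{2\kappa}-\tau m\ge-\frac{\kappa\tau^2}{2}.$$
Letting $\tau\downarrow\sqrt{2\delta(x)}$ gives $E(x)\le\kappa\delta(x)$. ∎

## 3. One epoch of the accelerated method

Lu et al. [10] identify the obstacle to accelerating a greedy rule: the usual Lyapunov function contains $x^*$, so one cannot select the coordinate that decreases it most. We use a computable potential instead.

We start from the randomized method APPROX [5], whose bookkeeping for $g$ we borrow. A vector $r$ accumulates the expected moves of that method. The greedy rule keeps the actual moves close to $r$, in the spirit of error feedback [14] and the method of conditional expectations.

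The 1-norm enters through the sampling probabilities $p_i$, which here serve only as weights. We increase $p_i$ in proportion to $|r_i|^{2/3}$. With this exponent, the potential pays for every increase, and the resulting errors form a geometric series. Power laws remove a logarithm in a similar way in bandit algorithms [15].

In this section we use only convexity and (1). We assume $\pi_i\ge1/(2n)$ for all $i$.

### 3.1 The algorithm

An **epoch** takes a starting point in $\operatorname{dom}F$, a target decrease $\Delta>0$, and an integer $N\ge4n$. Translate coordinates so that the starting point is $0$, and initialize
$$x=z=r=0,\qquad A=N,\qquad p_i=\pi_i/2.$$
Throughout, $w_i$ denotes $4/(Np_i^2)$ for the current value of $p_i$. Repeat the following iteration $N$ times.

1. Set $y=(Ax+z)/(A+1)$ and $\ell_i(t)=t\nabla_if(y)+g_i(t)$. For each $i$, compute
$$d_i=\arg\min_d\Big\{\ell_i(z_i+d)+\tfrac12p_iw_id^2\Big\},\qquad h_i=\ell_i(z_i)-\ell_i(z_i+d_i).$$
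2. Set $x\leftarrow y$ and $A\leftarrow A+1$. For each $i$, set $r_i\leftarrow r_i+p_id_i$.
3. Choose $j$ maximizing the score
$$c_i=\frac{h_i}{p_i}-w_id_i\Big(\tfrac32z_i-\tfrac12r_i+\tfrac78d_i\Big).$$
If $c_j>0$, set $z_j\leftarrow z_j+d_j$ and $x_j\leftarrow x_j+d_j/(Ap_j)$.
4. While some $i$ has $r_i^2>8N^2\Delta p_i^3$, double that $p_i$. End the epoch immediately if $\sum_ip_i>1$.

The epoch returns $x$. It **succeeds** if $F(x)\le F(0)-\Delta$, and **fails** otherwise. Values of $f$ are needed only for this final test.

**Implementation.** As in [4, 5], store $z$ and $S=A(x-z)$ in place of $x$. The query point is $y=z+S/(A+1)$. Step 2 changes neither $z$ nor $S$, and Step 3 changes only their $j$th coordinates. The vector $r$ is used only to compute scores and weights. If $f$ is quadratic with Hessian $H$, then maintaining $Hz$ and $HS$ requires one column of $H$ per iteration.

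### 3.2 Progress or a certificate

**Lemma 4.** If the epoch fails, then for every $u$,
$$F(0)-F(u)\le2\Delta+\frac{100\sqrt\Delta}{N}\,\|u\|_\pi. \tag{10}$$

**Proof.**

*(i) An upper estimate.* For each $i$, we maintain a finitely supported nonnegative measure $\nu_i$ on $\operatorname{dom}g_i$ such that
$$\nu_i(\mathbb R)=A,\qquad\int t\,d\nu_i(t)=Ax_i,\qquad\nu_i(\{z_i\})\ge1/p_i.$$
Initially $\nu_i$ is a mass $N$ at $0$. This is valid because $1/p_i\le4n\le N$. In Step 2, add a unit mass at $z_i$. If Step 3 makes a move, transfer mass $1/p_j$ from $z_j$ to $z_j+d_j$. Step 4 only decreases $1/p_i$. So all three properties persist, and Jensen's inequality gives
$$U:=Af(x)+\sum_i\int g_i\,d\nu_i\ \ge\ AF(x). \tag{11}$$

*(ii) Lower estimates.* In Step 1, optimality of $d_i$ gives
$$s_i:=-p_iw_id_i\in\partial\ell_i(z_i+d_i).$$
Define the affine function
$$a(u)=f(y)-\langle\nabla f(y),y\rangle+\sum_i\big[\ell_i(z_i+d_i)+s_i(u_i-z_i-d_i)\big].$$
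It has slope $s$, and
$$a(u)\le f(y)+\langle\nabla f(y),u-y\rangle+g(u)\le F(u).$$

Let $a_t$ and $s^t$ be the function and slope from iteration $t=0,1,\dots$. Define
$$B=U-NF(0)-\sum_{t<A-N}a_t(0),\qquad \Phi=\sum_iw_i\Big(\tfrac12z_i^2+\tfrac14(z_i-r_i)^2\Big).$$
Initially $B=\Phi=0$. By (11) and $a_t(0)\le F(0)$, we always have
$$B\ge A\,(F(x)-F(0)). \tag{12}$$

*(iii) Steps 2 and 3 decrease $B+\Phi$.* Before Step 2 we have $A(y-x)=z-y$. By convexity, Step 2 changes $U$ by
$$\begin{aligned}(A+1)f(y)-Af(x)+g(z)&\le f(y)+\langle\nabla f(y),z-y\rangle+g(z)\\&=a(0)+\sum_i\big[h_i+s_i(z_i+d_i)\big].\end{aligned}$$
So it changes $B$ by at most $\sum_i[h_i-p_iw_id_i(z_i+d_i)]$.

In the rest of (iii), $r$ denotes its value after Step 2. That step changes $\Phi$ by
$$\sum_i\frac{w_i}4\Big[(z_i-r_i)^2-(z_i-r_i+p_id_i)^2\Big]\le-\tfrac12\sum_ip_iw_id_i(z_i-r_i).$$
Adding the two bounds, Step 2 changes $B+\Phi$ by at most
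$$\sum_ip_ic_i-\tfrac18\sum_ip_iw_id_i^2. \tag{13}$$

Suppose Step 3 makes a move. By (1) and the transfer of mass in (i), $B$ changes by at most
$$-\frac{h_j}{p_j}+\frac{d_j^2}{2Ap_j^2}\le-\frac{h_j}{p_j}+\tfrac18w_jd_j^2,$$
where we used $A\ge N$. The change in $\Phi$ is exactly
$$w_jd_j\Big(\tfrac32z_j-\tfrac12r_j+\tfrac34d_j\Big).$$
These two changes sum to at most $-c_j$. Whether or not it moves, Step 3 therefore changes $B+\Phi$ by at most $-\max\{0,c_j\}$.

Since $\sum_ip_i\le1$ and $j$ maximizes the score, we have $\sum_ip_ic_i\le\max\{0,c_j\}$. By (13), Steps 2 and 3 together decrease $B+\Phi$ by at least $\frac18\sum_ip_iw_id_i^2$.

*(iv) The potential pays for each doubling.* For all real $z$ and $r$,
$$\tfrac12z^2+\tfrac14(z-r)^2\ge r^2/6.$$
Just before $p_i$ is doubled, we have $w_ir_i^2>32N\Delta p_i$. The doubling divides $w_i$ by four, so it decreases $\Phi$ by at least
$$\tfrac34\cdot\tfrac16\,w_ir_i^2>4N\Delta p_i.$$
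It increases $\sum_kp_k$ by exactly $p_i$, and leaves $B$ unchanged.

Let $p^t,w^t,d^t$ be the values used in Step 1 of iteration $t$. Sum all the decreases and use $\Phi\ge0$. At the end of the epoch,
$$4N\Delta\Big(\sum_ip_i-\tfrac12\Big)+\tfrac18\sum_{t,i}p_i^tw_i^t(d_i^t)^2\le-B. \tag{14}$$
Both terms on the left are nonnegative, so $B\le0$.

*(v) Consequences of failure.* Suppose the epoch fails. By (12) and $A\le2N$, we have $-B<2N\Delta$. Then (14) gives $\sum_ip_i<1$, so all $N$ iterations were completed. It also gives $p_i^tw_i^t(d_i^t)^2<16N\Delta$ for all $t$ and $i$, which means
$$|p_i^td_i^t|<2N\sqrt\Delta\,(p_i^t)^{3/2}.$$

Let $r^t$ be the value of $r$ after $t$ iterations. Step 4 ensures $|r_i^t|\le\sqrt8\,N\sqrt\Delta\,(p_i^t)^{3/2}$. Since $r_i^{t+1}=r_i^t+p_i^td_i^t$ and $\sqrt8+2<5$,
$$w_i^t\,|r_i^{t+1}|\le20\sqrt{\Delta/p_i^t}. \tag{15}$$

Put $\sigma=\sum_{t<N}s^t$. We have $s_i^t=-w_i^t(r_i^{t+1}-r_i^t)$ and $r^0=0$. Summation by parts gives
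$$-\sigma_i=\sum_{t=0}^{N-2}(w_i^t-w_i^{t+1})\,r_i^{t+1}+w_i^{N-1}r_i^N.$$
Here $0\le w_i^t-w_i^{t+1}\le w_i^t$. A term, including the final one, can be nonzero only if $t$ is the last iteration that uses the value $p_i^t$. These values are distinct numbers of the form $2^l\pi_i/2$ with $l\ge0$. By (15),
$$|\sigma_i|\le20\sqrt{2\Delta/\pi_i}\,\sum_{l\ge0}2^{-l/2}\le100\sqrt{\Delta/\pi_i}. \tag{16}$$

Finally, $B\le0$, inequality (11) with $A=2N$, and failure give
$$\sum_{t<N}a_t(0)\ge2NF(x)-NF(0)>NF(0)-2N\Delta.$$
Hence, for every $u$,
$$NF(u)\ge\sum_{t<N}a_t(u)\ge NF(0)-2N\Delta+\langle\sigma,u\rangle.$$
Applying (16) proves (10). ∎

## 4. Proof of Theorem 1

**Part (b).** If necessary, replace $\pi_i$ by $(\pi_i+1/n)/2$ and $M$ by $\sqrt2M$. This preserves (5) and ensures $\pi_i\ge1/(2n)$.

Let $J\ge0$ be the least integer such that $N_*:=4n\,2^J\ge142M$. Then $N_*=O(n+M)$.

Suppose that an epoch started at $x$, with $4n\le N\le N_*$, fails. Put $\theta=N_*/N\ge1$. Lemma 4, (5) and $100\sqrt2<142$ give
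$$E(x)\le2\Delta+\theta\sqrt{\Delta E(x)}.$$
If $E(x)>4\theta^2\Delta$, both terms on the right would be less than $E(x)/2$. Therefore
$$\text{failure from }x\quad\Longrightarrow\quad E(x)\le4(N_*/N)^2\Delta. \tag{17}$$

Given a point $x$ and a bound $D\ge E(x)$, run epochs with $N=N_*$ and $\Delta=D/8$. After each success, replace $x$ by the output. There are at most eight successes. At the first failure, (17) certifies $E(x)\le D/2$ for the current $x$.

Thus at most $9N_*$ iterations halve the bound $D$. Repeating this $\lceil\log_2(1/\varepsilon)\rceil$ times proves (b).

**Part (a).** Take $\pi$ uniform. By (3), condition (5) holds with $M=\sqrt{n\kappa}$, and $M\ge n$ by Theorem 3. It remains to find, in $O(N_*)$ iterations, a point $x$ and a number $D$ with
$$E(x)\le D\le16E(x^0).$$

Take $n$ GS-$q$ steps from $x^0$. Among the $n$ points at which these steps start, let $x$ have the smallest $\delta$. Then $E(x)\le E(x^0)$ and $D_0:=n\delta(x)\le E(x^0)$. By Theorem 3,
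$$E(x)\le(\kappa/n)D_0=(M/n)^2D_0\le4^JD_0.$$
If $D_0=0$, then $x$ is optimal. Otherwise, keep $x$ fixed and maintain
$$E(x)\le4^{J-j}D_j,\qquad D_j\le16E(x^0). \tag{18}$$
For $j=0,\dots,J-1$, run one epoch from $x$ with $N=4n\,2^{j+1}$ and $\Delta=D_j/4$.

- If it fails, set $D_{j+1}=D_j$. Then (18) persists by (17).
- If it succeeds, then $D_j/4\le E(x)\le E(x^0)$. Set $D_{j+1}=4D_j$, and again (18) persists.

This takes at most $n+2N_*$ iterations in total, and $D=D_J$ is the required number. Now apply (b) with accuracy $\varepsilon/16$. ∎

**Unknown $\kappa$.** Run the method with the guesses $n,4n,16n,\dots$, allow at most nine epochs per halving, and keep the best output. The iteration bounds grow geometrically. So the best output is an $\varepsilon$-solution after $O(\sqrt{n\kappa}\log(1/\varepsilon))$ iterations, although this variant has no stopping test.

**Without strong convexity.** Suppose every point with $F(x)\le F(x^0)$ lies within $\|\cdot\|_L$-distance $R$ of a minimizer. In the halving procedure, use uniform $\pi$ and $N=\max\{4n,\lceil50R\sqrt{n/\Delta}\,\rceil\}$. By Lemma 4, failure again gives $E(x)\le4\Delta$. Hence, given $D\ge E(x^0)$, we reach error $\eta\le D/2$ in
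$$O\big(R\sqrt{n/\eta}+n\log(D/\eta)\big)$$
iterations. The known greedy bound in this geometry is $O(R^2/\eta)$; see [2].

## 5. Proof of Theorem 2

The outer loop follows the accelerated inexact proximal-point scheme [13, 16], with exponential weights as its mirror step. The inner loop uses a decreasing sequence of 1-norm penalties, which keeps the nonsmooth part separable.

A GS-$q$ step with such a penalty needs only the proximal map of $g_i$. Indeed, the proximal point of $g_i+\lambda|\cdot-y_i|$ at $b$ is the median of $\operatorname{prox}_{g_i}(b-\lambda)$, $y_i$ and $\operatorname{prox}_{g_i}(b+\lambda)$.

**Lemma 5.** Let $x\in\operatorname{dom}F$, $y\in\mathbb R^n$ and $\Lambda>0$ satisfy
$$E(x)+\Lambda\|x-y\|_1\le n\Lambda^2. \tag{19}$$
Let $J\ge0$ be an integer, and put $G_\lambda=F+\lambda\|\cdot-y\|_1$. Starting from $x$, at most $8n(J+1)$ GS-$q$ steps on at most $J+1$ functions $G_\lambda$ produce a point $x^+$ and an affine function $a\le F$, with slope $s$, such that
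$$F(x^+)\le a(y)-\frac n{18}\|s\|_\infty^2+\frac{n\Lambda^2}{4^{J+1}}. \tag{20}$$

**Proof.** Run stages with $\lambda=\Lambda,\Lambda/2,\dots,\Lambda/2^J$, each starting where the previous one ended. Within a stage, $\delta_i$ and $\delta$ refer to $G_\lambda$.

In each stage, take GS-$q$ steps until $\delta\le\lambda^2/8$. The stage is then *complete*. If this has not happened after $8n$ steps, stop the whole procedure. In that case the stage has decreased $G_\lambda$ by more than $n\lambda^2$. Let $x^+$ be the final point.

The first stage completes, by (19) and $G_\Lambda\ge F^*$. Let $\lambda$ belong to the last complete stage, and let $v$ be the point where that stage ended. Let $d_i$ be the minimizer in the definition of $\delta_i(v)$. That scalar problem is 1-strongly convex, so $d_i^2/2\le\delta_i(v)$. Hence $\|d\|_\infty\le\lambda/2$.

The optimality conditions give $\xi\in\partial g(v+d)$ and $\zeta\in\partial\|\cdot\|_1(v+d-y)$ such that
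$$s:=\nabla f(v)+\xi=-d-\lambda\zeta.$$
In particular, $\|s\|_\infty\le3\lambda/2$. The affine function
$$a(u)=f(v)+\langle\nabla f(v),u-v\rangle+g(v+d)+\langle\xi,u-v-d\rangle$$
has slope $s$ and satisfies $a\le F$. Since $\langle\zeta,v+d-y\rangle=\|v+d-y\|_1$,
$$\begin{aligned}a(y)&=f(v)+\langle\nabla f(v),d\rangle+g(v+d)+\lambda\|v+d-y\|_1+\langle d,v+d-y\rangle\\&=G_\lambda(v)-\sum_i\delta_i(v)+\tfrac12\|d\|_2^2+\langle d,v-y\rangle\\&\ge G_{\lambda/2}(v)-n\lambda^2/8.\end{aligned}$$

If the procedure stopped during stage $\lambda/2$, then
$$F(x^+)\le G_{\lambda/2}(x^+)\le G_{\lambda/2}(v)-n\lambda^2/4\le a(y)-n\lambda^2/8.$$
Otherwise $\lambda=\Lambda/2^J$ and $x^+=v$, so
$$F(x^+)\le a(y)+n\lambda^2/8=a(y)-n\lambda^2/8+n\Lambda^2/4^{J+1}.$$
In both cases (20) follows from $\lambda^2/8\ge\|s\|_\infty^2/18$. ∎

**Halving the error.** Suppose $E(x_0)\le D$ with $D>0$, and translate so that $x_0=0$. Set
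$$R=\sqrt{2\kappa D},\qquad T=\Big\lceil6\sqrt{\kappa\ln(2n)/n}\,\Big\rceil,\qquad\beta=\frac{9R^2}{nT},$$
$$\Lambda=2\sqrt{D/n},\qquad J=\lceil\log_4(20T)\rceil.$$
By (3), $\|x^*\|_1\le R$. The last term in (20) is at most $e:=D/(20T)$.

For $k=0,\dots,5T-1$, put $A_k=T+k$ and do the following.

1. Give each vertex $v\in\{\pm Re_1,\dots,\pm Re_n\}$ the weight $\exp(-\sum_{t<k}\langle s_t,v\rangle/\beta)$. Let $z_k$ be the weighted mean of the vertices.
2. Put $y_k=(A_kx_k+z_k)/(A_k+1)$.
3. Apply Lemma 5 to $(x_k,y_k)$, obtaining $x_{k+1}$, $a_k$ and $s_k$.

We first recall the standard bound for exponential weights. Let $W_k$ be the average weight at time $k$, so $W_0=1$. Hoeffding's lemma gives
$$\beta\ln(W_{t+1}/W_t)\le-\langle s_t,z_t\rangle+\frac{R^2}{2\beta}\|s_t\|_\infty^2.$$
Since $x^*$ is in the convex hull of the vertices, we also have
$$\beta\ln W_k\ge-\sum_{t<k}\langle s_t,x^*\rangle-\beta\ln(2n).$$
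Our parameters satisfy $\beta\ln(2n)\le TD/2$ and $R^2/(2\beta)=nT/18$. Therefore
$$\sum_{t<k}\langle s_t,z_t-x^*\rangle\le\frac{TD}2+\frac{nT}{18}\sum_{t<k}\|s_t\|_\infty^2. \tag{21}$$

We now show by induction that (19) holds at every call. Suppose it held at all calls $t<k$. Since $a_t$ is affine and $a_t\le F$,
$$(A_t+1)\,a_t(y_t)=A_ta_t(x_t)+a_t(z_t)\le A_tF(x_t)+F^*+\langle s_t,z_t-x^*\rangle.$$
Combining this with (20) gives
$$(A_t+1)E(x_{t+1})\le A_tE(x_t)+\langle s_t,z_t-x^*\rangle-\frac{nT}{18}\|s_t\|_\infty^2+(A_t+1)e.$$
Sum over $t<k$ and use (21):
$$E(x_k)\le\frac{3TD}{2(T+k)}+\frac{kD}{20T}. \tag{22}$$

For $k\le5T$, this is at most $2D$. So $\|x_k-x^*\|_1\le\sqrt2R$ by (3), and
$$\|x_k-y_k\|_1=\frac{\|x_k-z_k\|_1}{T+k+1}\le\frac{(2+\sqrt2)R}{T}\le\frac{(2+\sqrt2)\sqrt2}{6\sqrt{\ln2}}\sqrt{nD}\le\sqrt{nD}.$$
Thus $E(x_k)+\Lambda\|x_k-y_k\|_1\le4D=n\Lambda^2$. This is (19) at call $k$, and the induction is complete.

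At $k=5T$, inequality (22) gives $E(x_{5T})\le D/2$.

**Total cost.** One halving uses at most $5T(J+1)$ stages, each with at most $8n$ steps. Since $\kappa\ge n$, this is $O(\sqrt{n\kappa}\log^{3/2}(2\kappa))$ steps. Between stages, computing $s_k$, $z_k$, $y_k$ and the new coordinate scores takes $O(n)$ scalar operations.

Start with $D=\kappa\delta(x^0)$. By Theorem 3 and $\delta(x^0)\le E(x^0)$, we have $E(x^0)\le D\le\kappa E(x^0)$. Hence $\lceil\log_2(\kappa/\varepsilon)\rceil$ halvings give an $\varepsilon$-solution. ∎

## 6. Sharpness

**The Gauss–Southwell method itself cannot achieve the new bound.** Let $n\ge2$ and $\kappa\ge2n$. Put $\rho=1-2/(\kappa-n+2)$, $g=0$ and
$$f(x)=\tfrac12\|x\|_2^2-\rho x_1x_2.$$
Then $L_i=1$. By Cauchy–Schwarz,
$$2f(v)\ge(1-\rho)(v_1^2+v_2^2)+\sum_{i>2}v_i^2\ge\|v\|_1^2/\kappa,$$
with equality at $v=(\frac1{1-\rho},\frac1{1-\rho},1,\dots,1)$. So $L/\mu_1=\kappa$.

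Start from $(1,\rho,0,\dots,0)$. Each GS step has the effect of swapping the first two coordinates and multiplying them by $\rho$. Since $\rho\ge\frac12$ and $1-\rho\le4/\kappa$,
$$E(x^k)=\rho^{2k}E(x^0)\ge e^{-16k/\kappa}E(x^0).$$
Thus GS needs $\Omega(\kappa\log(1/\varepsilon))$ steps.

In this example $\mu=1-\rho=\Theta(1/\kappa)$. For $\kappa=n^2$, both terms in (4) have order $n^2$, while $\sqrt{n\kappa}=n^{3/2}$.

**The factor $\sqrt n$ cannot be dropped.** Take $f(x)=\frac12\|x-\mathbf 1\|_2^2$, $g=0$ and $x^0=0$, so that $\kappa=n$. A method that introduces at most one new coordinate per iteration has $E(x^k)\ge(1-k/n)E(x^0)$. Any bound of the form $C(n)\sqrt\kappa\log(1/\varepsilon)$ must therefore have $C(n)=\Omega(\sqrt n)$. The first GS step in this example also attains equality in Theorem 3.

These examples do not show that $\sqrt{n\kappa}$ is optimal for every pair $(n,\kappa)$, and I do not claim that it is.
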